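\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Av}{\mathbf A}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Large complex moments of class numbers,\\ with and without fundamental unit restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
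\maketitle

\begin{abstract}
Let $0<\alpha<1/2$. We evaluate the $z$-th moment of the class number $h(d)$ over the positive discriminants $d\leq x$ with fundamental unit $\varepsilon_d\leq d^{1/2+\alpha}$. Dousselin did this for $|z|\leq c\log x/(\log_2x\log_3x)$, with a logarithmic saving. We save a power of $x$ for $|z|\leq(\log x)^{1-\epsilon}$, and we reach $|z|\leq c\log x\log_3x$, a thin set of discriminants being discarded when $|\Re(z)|$ is large. The formula cannot hold up to $\log x\log_2x$. For $\Re(z)\geq C\log x$ we also remove the restriction on $\varepsilon_d$ altogether. As an application, we determine the frequency of extremely large class numbers among all positive discriminants.
\end{abstract}

\section{Introduction}
Write $\D$ for the set of positive non-square integers congruent to $0$ or $1$ modulo $4$. To $d\in\D$ we attach the number $h(d)$ of classes of primitive binary quadratic forms of discriminant $d$, the Kronecker symbol $\chi_d$, and the unit $\varepsilon_d=(t+u\sqrt d)/2$ given by the least positive solution of $t^2-du^2=4$. They are related by Dirichlet's formula
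\[h(d)=\frac{\sqrt d\,L(1,\chi_d)}{\log\varepsilon_d}.\]
The size of $\varepsilon_d$ is so poorly understood that no asymptotic formula is known for the mean of $h(d)$ over $d\leq x$. Even the order of the classical upper bound was improved only recently, by Diao \cite{Di}. Hooley \cite{Ho} was therefore led to study the discriminants with a small unit. In modern notation, his families are
\[\D_\alpha:=\{d\in\D:\varepsilon_d\leq d^{1/2+\alpha}\}.\]
He counted them for $\alpha\leq1/2$, and found the mean of the class number over them for $\alpha<1/2$. Lower bounds for their size when $\alpha>1/2$ were given by Fouvry \cite{Fo}, Bourgain \cite{Bo1} and Xi \cite{Xi}.

We write $A(x):=A\cap[1,x]$, we denote the $k$-fold iterated logarithm by $\log_k$, and we always put $\sigma:=\Re(z)$. Under GRH, Dahl \cite{Da} computed the fixed real moments of $h(d)$ over $\D_\alpha(x)$, for $0<\alpha<1/2$. Building on \cite{GS,DL,La2}, Dousselin \cite{Do} then proved unconditionally that
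\begin{equation}\label{eq:Do}
\sum_{d\in\D_\alpha(x)}h(d)^z=\frac{\EE(L(1,\XX)^z)}{2\zeta(2)}\int_2^x\frac{y^{(z-1)/2}}{(\log y)^z}\Bigl[I_{z,1}\log^2y+\phi(z)I_{z,0}\log y\Bigr]dy+Err
\end{equation}
in the range
\[\sigma\geq-1,\qquad|z|\leq\frac{(1-2\alpha)^2}{75}\frac{\log x}{\log_2x\log_3x}.\]
Here $I_{z,j}:=\int_0^\alpha v^j(1/2+v)^{-z}dv$, the function $\phi$ is explicit, and $L(1,\XX):=\prod_p(1-\XX(p)/p)^{-1}$, where the $\XX(p)$ are independent and equal $1,-1,0$ with probabilities $\frac{(p-1)^2}{2p(p+1)}$, $\frac{p-1}{2p}$, $\frac2{p+1}$. For fixed $z$, the term $Err$ is smaller than the main term by a factor $(\log_2x)^3/\log^2x$.

We improve this theorem in three respects: the error term, the range of $z$ and, when $\sigma$ is large, the range of $\alpha$.

\subsection{The random model and the main statement}
To go beyond logarithmic accuracy, we use a separate model for each value of $u$ in Pell's equation. Put $d(t,u):=(t^2-4)/u^2$, and let $\mathcal A_u$ be the set of $t\in\ZZ$ for which $d(t,u)$ is an integer congruent to $0$ or $1$ modulo $4$. It is a union of classes modulo $4u^2$, whose number we call $\rho(u)$. Let $\XX_u(p)$ be independent random variables, each having the law of $\chi_{d(t,u)}(p)$ as $t$ runs over $\mathcal A_u$. These laws are as follows (see \cite[\S3]{La2} and \cite[\S2]{Do}):
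\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|ccc}
\text{value}&p>2,\ p\nmid u&p>2,\ p\mid u&p=2,\ 2\nmid u&p=2,\ 2\mid u,\ 8\nmid u&p=2,\ 8\mid u\\\hline
1&\frac{p-3}{2p}&\frac{p-1}{2p}&0&0&\frac14\\
-1&\frac{p-1}{2p}&\frac{p-1}{2p}&\frac12&0&\frac14\\
0&\frac2p&\frac1p&\frac12&1&\frac12
\end{array}\]
If $u=2^ru_0$ with $u_0$ odd, then $\rho(u)/2^{\omega(u_0)}$ equals $4,4,8,16$ for $r=0$, $r=1$, $r=2$, $r\geq3$ respectively. We define
\[X_\alpha(y):=y^\alpha-y^{-1-\alpha},\qquad W(y,u):=\frac{\sqrt y}{\arsinh(u\sqrt y/2)},\]
\[m_\alpha(y,z):=\sum_{u\leq X_\alpha(y)}\frac{\rho(u)\,\EE(L(1,\XX_u)^z)}{8\sqrt{u^2y+4}}\,W(y,u)^z,\qquad M_\alpha(x,z):=\int_{x/2}^xm_\alpha(y,z)\,dy.\]
When $\sigma<-1$, the sum in \eqref{eq:Do} is dominated by its first few terms. We therefore state our main result on dyadic intervals.

\begin{theo}\label{th:main}
Fix $0<\alpha<1/2$. There is $c>0$ such that, for large $x$ and every interval $\J\subset(x/2,x]$,
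\begin{equation}\label{eq:main}
\sum_{d\in\D_\alpha\cap\J}h(d)^z=\int_\J m_\alpha(y,z)\,dy+O\bigl(M_\alpha(x,\sigma)\Delta(x,z)\bigr),
\end{equation}
where
\[\Delta(x,z):=\exp\left(-c\,\frac{\log x}{\log_2x}\log\Bigl(2+\frac{\log x}{1+|z|}\Bigr)\right),\]
uniformly for
\[|z|\leq c\log x\log_3x,\qquad-1\leq\sigma\leq c\,\frac{\log x}{\log_2x}.\]
If no Dirichlet $L$-function vanishes in $\Re(s)>7/8$, then the condition on $\sigma$ may be replaced by $|\sigma|\leq c\log x$.
\end{theo}

The zero-free half-plane in the last sentence is the main theorem of a recent preprint of OpenAI \cite{OA} (see also \cite{Liu}). We use it nowhere else in this paper.

Note that $\Delta(x,z)\leq x^{-c\epsilon/2}$ when $|z|\leq(\log x)^{1-\epsilon}$, and that $\Delta(x,z)$ is always smaller than any power of $1/\log x$. For the sum in \eqref{eq:Do} we deduce the following.

\begin{coro}\label{co:global}
Fix $0<\alpha<1/2$.
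\begin{enumerate}
\item[(i)] Fix $\epsilon>0$. If $\sigma\geq-1+\epsilon$, then in the ranges of Theorem \ref{th:main}, with $c$ depending also on $\epsilon$,
\[\sum_{d\in\D_\alpha(x)}h(d)^z=\int_2^xm_\alpha(y,z)\,dy+O\Bigl(\Delta(x,z)\int_2^xm_\alpha(y,\sigma)\,dy\Bigr).\]
\item[(ii)] Fix $z$ with $\sigma\geq-1$. For some $\delta>0$ and some constant $C_\alpha(z)$,
\[\sum_{d\in\D_\alpha(x)}h(d)^z=\int_2^xm_\alpha(y,z)\,dy+C_\alpha(z)+O\bigl(x^{(\sigma+1)/2-\delta}\bigr).\]
Moreover, as $y\to\infty$ we have the complete asymptotic expansion
\[m_\alpha(y,z)\sim\frac{y^{(z-1)/2}}{2(\log y)^z}\Bigl[a_{-2}I_{z,1}\log^2y+a_{-1}I_{z,0}\log y+\sum_{j\geq0}\frac{2^{z+j}(z)_j\,a_j}{(\log y)^j}\Bigr].\]
Here $(z)_j=z(z+1)\cdots(z+j-1)$, and $\sum_{j\geq-2}a_js^j$ is the Laurent series at $s=0$ of $\frac14\sum_u\rho(u)\EE(L(1,\XX_u)^z)u^{-1-s}$.
\end{enumerate}
\end{coro}

\begin{rema}
The coefficients $a_{-2}=\EE(L(1,\XX)^z)/\zeta(2)$ and $a_{-1}=a_{-2}\phi(z)$ are computed in \cite{Do}. Thus the main term of \eqref{eq:Do} consists of the first two terms of this expansion.
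\end{rema}

\subsection{Larger moments, and moments over all discriminants}
At the cost of omitting a thin set, we can treat the whole disc $|z|\leq c\log x\log_3x$. This takes us past the point $\sigma\asymp\log x$, where the moments stop depending on $\alpha$, and beyond that point we can drop the condition on $\varepsilon_d$. We put $\D_\alpha^*(x):=\D_\alpha\cap(x/2,x]$.

\begin{theo}\label{th:large}
Fix $0<\alpha<1/2$. There are $c,C>0$ with the following property, where
\[\Delta_0(x):=\exp\left(-c\,\frac{\log x\log_3x}{\log_2x}\right).\]
For large $x$ there is a set $\E\subset\D(x)$, independent of $z$ and with $|\E|\ll\sqrt x\,\Delta_0(x)$, such that uniformly for $|z|\leq c\log x\log_3x$,
\begin{equation}\label{eq:large}
\sum_{d\in\D^*_\alpha(x)\setminus\E}h(d)^z=M_\alpha(x,z)+O\bigl(M_\alpha(x,\sigma)\Delta_0(x)\bigr).
\end{equation}
If in addition $\sigma\geq C\log x$, then
\begin{equation}\label{eq:all}
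\sum_{d\in\D(x)\setminus\E}h(d)^z=M_\alpha(x,z)+O\bigl(M_\alpha(x,\sigma)\Delta_0(x)\bigr).
\end{equation}
\end{theo}

In \eqref{eq:all} we omit only $o(\sqrt x)$ of the $\asymp x$ positive discriminants up to $x$.

\begin{rema}
These ranges may be compared with those of Granville and Soundararajan \cite[Theorem 3]{GS} for the moments of $L(1,\chi_d)$ over all fundamental discriminants. After omitting a thin set, they reach $|z|\leq c\log x\log_3x/\log_2x$ unconditionally, and $|z|\leq10^{-3}\log x$ under GRH.
\end{rema}

\subsection{The frequency of extreme class numbers}
Put
\[H(x):=2e^\gamma\frac{\sqrt x\log_2x}{\log x}.\]
Lamzouri \cite{La1} showed that the number of real quadratic fields of discriminant $d\leq x$ with class number at least $(1+o(1))H(d)$ lies between $x^{1/2-1/\log_2x}$ and $x^{1/2+o(1)}$. Dousselin \cite{Do} found the proportion of $d\in\D_\alpha(x)$ with $h(d)\geq2e^\gamma\tau\sqrt x/\log x$, for $\tau\leq\log_2x-2\log_3x-O(1)$. We obtain the same law further into the tail, and with no condition on the unit.

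\begin{theo}\label{th:dist}
There are absolute constants $\delta,C>0$ such that, for large $x$ and uniformly for $(1-\delta)\log_2x\leq\tau\leq\log_2x+\log_4x-C$,
\[\#\Bigl\{d\in\D(x):h(d)\geq2e^\gamma\frac{\sqrt x}{\log x}\tau\Bigr\}=\sqrt x\exp\left(-\frac{e^{\tau-C_0}}\tau\Bigl(1+O\Bigl(\frac1{\sqrt\tau}\Bigr)\Bigr)\right),\]
where $C_0:=\int_0^1\frac{\tanh v}vdv+\int_1^\infty\frac{\tanh v-1}vdv$.
\end{theo}

\subsection{How far the range can be extended}
\begin{prop}\label{pr:limit}
Fix $0<\alpha<1/2$ and let $x$ be large.
\begin{enumerate}
\item[(i)] No set $\mathcal B\subset\D$ satisfies $\frac12M_\alpha(x,r)\leq\sum_{d\in\mathcal B}h(d)^r\leq2M_\alpha(x,r)$ for all $0\leq r\leq\log x\log_2x$.
\item[(ii)] Fix $K>0$. If \eqref{eq:main} holds for $z=K\log x$, then $h(d)\leq(e^{1/(2K)}+o(1))H(x)$ for all $d\in\D_\alpha^*(x)$.
\end{enumerate}
\end{prop}

Under GRH, Littlewood's bound \cite{Li} gives only $h(d)\leq(2+o(1))H(d)$. By (ii), replacing $c$ by a large constant in the range $|\sigma|\leq c\log x$ of Theorem \ref{th:main} would improve on this. By (i), the best conceivable range in Theorem \ref{th:large} is $|z|\leq c\log x\log_2x$. We fall short of it by a factor $\log_2x/\log_3x$, which is lost in Proposition \ref{pr:char}. For bounded $z$, we do not treat $\alpha\geq1/2$.

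Let us describe the method and its sources. We split the family into quadratic progressions, as in \cite{Ho,La2,Do}. Instead of expanding $L(1,\chi_d)^z$ into a Dirichlet series, we keep the Euler factors at small primes intact, and replace the exponential of the remaining part by a Taylor polynomial. Such truncations are familiar from \cite{Ha,RS,LLR}. To pass $|z|\asymp\log x$ we need character sums whose modulus exceeds every power of $x$. For these we use the method of Graham and Ringrose \cite{GR}, which was brought to the study of $L(1,\chi_d)$ in \cite{GS}.

To prove \eqref{eq:all}, we must show that few discriminants outside $\D_\alpha$ have an extreme class number. The argument of \cite{La1} gives the bound $x^{1/2+o(1)}$, which just fails. The critical case is $\varepsilon_d\approx d$, where Hooley's progressions have bounded length. We save a power of $x$ there by linearising the roots of $t^2\equiv4\pmod{u^2}$ and applying decoupling for the cone \cite{BD}. This step is modelled on the Bombieri--Iwaniec method \cite{BI} and on Bourgain's use of decoupling within it \cite{Bo2}.

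\section{Lemmata and notation}
From now on $0<\alpha<1/2$ is fixed, $x$ is large, and
\[\theta:=1/2-\alpha,\qquad\eta:=\theta/100,\qquad P_0:=(\log x)^{4/\eta}.\]
Constants may depend on $\alpha$, and the constant $c$ will be decreased finitely many times. We write $m_0$ for the product of the primes dividing $m$ to an odd power.

The following parametrization is Hooley's (see also \cite[\S2]{Do}).

\begin{lemm}\label{le:param}
The map $(t,u)\mapsto d=d(t,u)$ is a bijection from the set of pairs with $t\geq3$, $t\in\mathcal A_u$ and $1\leq u\leq X_\alpha(d)$ onto $\D_\alpha$. For such a pair, $h(d)=W(d,u)L(1,\chi_d)$.
\end{lemm}
\begin{proof}
The unit $\varepsilon=(t+u\sqrt d)/2$ satisfies $\varepsilon-\varepsilon^{-1}=u\sqrt d$. Hence $\log\varepsilon=\arsinh(u\sqrt d/2)$, and $\varepsilon\leq d^{1/2+\alpha}$ is equivalent to $u\leq X_\alpha(d)$. In that case $\varepsilon=\varepsilon_d$, because $\varepsilon_d^2>d$.
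\end{proof}

Since $\sum_{u\leq x}\rho(u)/u\ll\log^2x$, it follows that $|\D_\alpha(x)|\ll\sqrt x\log^2x$. We measure all our random models against
\[\Lambda(\sigma):=\prod_p\Lambda_p(\sigma),\qquad\Lambda_p(\sigma):=\tfrac12(1-1/p)^{-\sigma}+\tfrac12(1+1/p)^{-\sigma}.\]
Observe that
\begin{equation}\label{eq:Lp}
\Lambda_p(\sigma)\geq\tfrac12\max_{\xi\in\{0,\pm1\}}(1-\xi/p)^{-\sigma},\qquad\Lambda_p(\sigma)\geq(1-p^{-2})^{-\sigma/2}.
\end{equation}

\begin{lemm}\label{le:compare}
Let $\YY(p)\in\{0,\pm1\}$ be independent, each of the values $\pm1$ having probability $1/2+O(1/p)$. Then
\[\EE(L(1,\YY)^\sigma)\leq\Lambda(\sigma)\bigl(\log(|\sigma|+3)\bigr)^{O(1)}.\]
If these probabilities are also $\gg1$, then $\EE(L(1,\YY)^\sigma)=\Lambda(\sigma)(\log(|\sigma|+3))^{O(1)}$.
\end{lemm}
\begin{proof}
By \eqref{eq:Lp}, the factor at $p$ is $\Lambda_p(\sigma)(1+O(1/p))$, and in the second case it is also $\gg\Lambda_p(\sigma)$. We use this for $p\leq(|\sigma|+3)^2$. For larger $p$, both this factor and $\Lambda_p(\sigma)$ are $1+O((|\sigma|+3)^2/p^2)$.
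\end{proof}

The first part applies to $\XX_u$ uniformly in $u$. The second applies to $\XX_u$ when $24\mid u$, and to $\XX$. So the estimate for $\EE(L(1,\XX)^r)$ recorded in \cite[\S7]{Do}, which goes back to \cite[\S3]{GS} and \cite[Proposition 4.2]{DL}, gives
\begin{equation}\label{eq:Lambda}
\log\Lambda(r)=r\Bigl(\log_2r+\gamma+\frac{C_0-1}{\log r}+O\Bigl(\frac1{\log^2r}\Bigr)\Bigr)\qquad(r\geq4).
\end{equation}

\begin{lemm}\label{le:size}
Let $W_\sigma$ be the maximum of $W(y,u)^\sigma$ for $x/2\leq y\leq x$ and $1\leq u\leq X_\alpha(y)$. For $|\sigma|\leq\log x\log_2x$,
\[M_\alpha(x,\sigma)=\sqrt x\,W_\sigma\Lambda(\sigma)(\log x)^{O(1)}.\]
In particular, for $\sqrt{\log x}\leq r\leq\log x\log_2x$,
\begin{equation}\label{eq:Mr}
M_\alpha(x,r)=\sqrt x\left(2e^\gamma\frac{\sqrt x}{\log x}\log r\right)^r\exp\left(\frac{(C_0-1)r}{\log r}+O\Bigl(\frac r{\log^2r}\Bigr)\right).
\end{equation}
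\end{lemm}
\begin{proof}
The upper bound follows from Lemma \ref{le:compare}. For the lower bound, let the maximum be attained at $(y_*,u_*)$. We keep only the $y$ within $x/\log x$ of $y_*$, and the multiples $u$ of $24$ between $u_*/4$ and $\min(48u_*,X_\alpha(x/2))$. There are $\gg u_*$ of these, and $W(y,u)=W(y_*,u_*)(1+O(1/\log x))$. Lemma \ref{le:compare} now gives the lower bound. Finally, \eqref{eq:Mr} follows from \eqref{eq:Lambda}, since $W_r=W(x,1)^r\sim(2\sqrt x/\log x)^r$.
\end{proof}

We call $d\in\D(x)$ \emph{regular} if $L(s,\chi_d)\neq0$ for $\Re(s)>1-3\eta$, $|\Im(s)|\leq2x^\eta$. If $d=d_0\ell^2$ with $d_0$ fundamental, this property depends only on $d_0$.

\begin{lemm}\label{le:regular}
There are $O(x^{12\eta})$ irregular fundamental discriminants, and $O(x^{13\eta})$ irregular elements of $\D_\alpha(x)$. If $d\geq\sqrt x$ is regular, then
\begin{equation}\label{eq:euler}
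\log L(s,\chi_d)=-\sum_{p\leq v}\log\bigl(1-\chi_d(p)p^{-s}\bigr)+O(v^{-\eta}\log^3x)
\end{equation}
for $1-\eta\leq\Re(s)\leq1$, $|\Im(s)|\leq\log^2x$ and $2\leq v\leq x^\eta$.
\end{lemm}
\begin{proof}
By Heath-Brown's density theorem \cite{HB}, the functions $L(s,\chi_{d_0})$ with $d_0\leq x$ fundamental have altogether
\[\ll(xT)^\epsilon x^{3(1-\beta)/(2-\beta)}T^{(3-2\beta)/(2-\beta)}\]
zeros with $\Re(s)\geq\beta>1/2$ and $|\Im(s)|\leq T$. This gives the first bound. If $d=d(t,u)\in\D_\alpha(x)$, then $\varepsilon_d\leq x$ is a power of $\varepsilon_{d_0}$. So each $d_0$ gives $O(\log x)$ values of $t$. As $d\mid t^2-4$, the second bound follows.

Formula \eqref{eq:euler} is \cite[Lemma 2.1]{GS} with $\sigma_0=1-3\eta$. There the sum runs over the prime powers up to $v$. The terms with $p\leq v<p^k$ contribute $O(v^{-\eta})$.
\end{proof}

\section{The sum $\sum_n\chi_{f(n)}(m)$}
In this section and the next, we fix $u\leq x^\alpha$ and $a\in\mathcal A_u$. All estimates are uniform in $u$ and $a$. We put
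\[f(n):=d(a+4u^2n,u)=16u^2n^2+8an+d(a,u),\qquad T:=\sqrt x/u\geq x^\theta.\]
The discriminant of $f$ is $256$, so $f$ is non-constant and squarefree modulo every odd prime. It is constant modulo $8$. Let $\YY$ be the completely multiplicative random function with $\YY(2)=\chi_{f(0)}(2)$ and $\YY(p)=\XX_u(p)$ for odd $p$. Thus $\YY(p)$ has the law of $\chi_{f(n)}(p)$ for $n$ uniform modulo $p$. Finally, let $I$ be a set of at most $T$ consecutive integers with $f(I)\subset\D_\alpha^*(x)$.

\begin{prop}\label{pr:char}
Let $K\geq1$ and $\kappa:=2^{-20K-6}$. If $m\leq T^K$ has no prime factor above $T^{1/20}$, then, with an absolute implied constant,
\[\sum_{n\in I}\chi_{f(n)}(m)=|I|\,\EE(\YY(m))+O\bigl(3^{\omega(m)}T^{1-\kappa}\bigr).\]
\end{prop}
\begin{proof}
We may assume that $m$ is odd. Let $r=m_0$, and let $s$ be the product of the other primes dividing $m$. The sum equals
\[\sum_{b\mid s}\mu(b)\sum_{\substack{n_0\bmod b\\b\mid f(n_0)}}\ \sum_{n:\,n_0+bn\in I}\leg{g(n)}r,\qquad g(n):=f(n_0+bn).\]
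There are at most $3^{\omega(s)}$ pairs $(b,n_0)$. If $r\leq T^{1/20}$, the inner sum is $|I|\EE(\YY(r))/b+O(r)$ by periodicity, and the result follows.

Suppose that $r>T^{1/20}$. Since $|\EE(\YY(m))|\leq1/r$, it is enough to bound each inner sum by $O(3^{\omega(r)}T^{1-\kappa})$. Grouping the primes greedily, we write $r=r_0r_1\cdots r_k$ with $r_0>T^{1/20}$, all $r_i\leq T^{1/10}$, and $1\leq k\leq\min(20K,\omega(r))$. We replace $n$ by $n+r_1\ell_1+\dots+r_k\ell_k$ and average over $1\leq\ell_i\leq r_0$. This changes the sum by $O(kT^{1/5})$.

For fixed $n$, let $\Sigma$ be the average over $\ell$. The symbol modulo $r_i$ does not depend on $\ell_i$. Hence $k$ applications of the Cauchy--Schwarz inequality, the $i$-th of which duplicates $\ell_i$, remove the symbols modulo $r_1,\dots,r_k$. After a linear change of variables modulo $r_0$, we get
\[|\Sigma|^{2^k}\leq\prod_{p\mid r_0}\frac1{p^{k+1}}\sum_{\ell\in\mathbb F_p^k}\ \sum_{y\in\mathbb F_p}\leg{\prod_{\iota\in\{0,1\}^k}g(y+\iota\cdot\ell)}p.\]
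Let $\beta\in\overline{\mathbb F}_p$ be a root of $g$. It is a simple root of the product, unless $g(\beta+\iota\cdot\ell)=0$ for some $\iota\neq0$. This excludes a proportion at most $2^{k+1}/p$ of the $\ell$. For the others, Weil's theorem bounds the sum over $y$ by $2^{k+1}\sqrt p$. So the factor at $p$ is at most $2^{k+2}/\sqrt p$ in modulus. Therefore
\[|\Sigma|\leq3^{\omega(r_0)}r_0^{-1/2^{k+1}}\leq3^{\omega(r)}T^{-\kappa}.\qedhere\]
\end{proof}

\section{Mean value of $L(1,\chi_d)^z$ along a progression}
Let $c_0:=\eta\theta/1000$, and let $w$ be one of the two numbers
\[w_1:=c_0\log x,\qquad w_2:=c_0\log x\log_3x.\]
Let $J$ be the largest even integer not exceeding $w/\log w$. For a completely multiplicative function $\xi$ with values in $\{0,\pm1\}$, and for $w\leq v\leq x^\eta$, we put
\[\cS:=-\sum_{p\leq w}\log\Bigl(1-\frac{\xi(p)}p\Bigr),\qquad\cR_v(s):=-\sum_{v<p\leq x^\eta}\log\Bigl(1-\frac{\xi(p)}{p^s}\Bigr),\]
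and we write $\cR_v:=\cR_v(1)$ and $\cR:=\cR_w$. If $F$ is a function of $\xi$, we write
\[\Av(F):=\frac1T\sum_{\substack{n\in I\\f(n)\text{ regular}}}F(\chi_{f(n)}),\qquad\EE(F):=\EE(F(\YY)).\]

Let $1-\eta\leq\Re(s)\leq1$. Since $|\EE(\YY(p))|\leq1/p$ for odd $p$, the random variable $\cR_v(s)$ differs from $\sum_{v<p\leq x^\eta}(\YY(p)-\EE(\YY(p)))p^{-s}$ by $O(\sum_{p>v}p^{-2\Re(s)})$. So Khintchine's inequality gives, for all $j\geq1$ and a large absolute constant $C_1$,
\begin{equation}\label{eq:khin}
\EE(|\cR_v(s)|^j)\leq(C_1^2j)^{j/2},\qquad\EE(|\cR_v|^j)\leq\Bigl(\frac{C_1^2j}{v\log v}\Bigr)^{j/2}.
\end{equation}
Put $\Lambda^*:=\Lambda(\sigma)\log x$. For $|\sigma|\leq w$ we have $\prod_{p\leq w}\Lambda_p(\sigma)\ll\Lambda(\sigma)$ by \eqref{eq:Lp}. Hence, by \eqref{eq:Lp} again and by Lemma \ref{le:compare} and its proof,
\begin{equation}\label{eq:small}
\max_\xi e^{\sigma\cS}\ll2^{\pi(w)}\Lambda^*,\qquad\EE(e^{\sigma\cS})\ll\Lambda^*,\qquad\EE(L(1,\YY)^\sigma)\ll\Lambda^*.
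\end{equation}

\begin{lemm}\label{le:mixed}
There is $c_1>0$ such that the following holds, with $\Omega:=x^{-c_1}$ if $w=w_1$, and $\Omega:=\exp(-\log x/(\log_2x)^{2/3})$ if $w=w_2$. For $|z|\leq w$, $0\leq j\leq J$ and $w\leq v\leq x^\eta$,
\[\Av(e^{z\cS}\cR_v^j)=\frac{|I|}T\EE(e^{z\cS}\cR_v^j)+O(\Lambda^*\Omega).\]
\end{lemm}
\begin{proof}
Write $\cR_v(s)^j=\sum_mb_j(m)\xi(m)m^{-s}$. The coefficients $b_j(m)$ are non-negative and independent of $\xi$, and $\sum_mb_j(m)/m\leq(\log_2x)^J$. With $Y:=e^{10w/\eta}$, Mellin inversion gives
\[\cR_v^j=\sum_m\frac{b_j(m)\xi(m)}me^{-m/Y}-\frac1{2\pi i}\int_{(-\eta)}\cR_v(1+s)^j\,\Gamma(s)Y^sds.\]
Let $\xi=\chi_{f(n)}$ with $f(n)$ regular. By \eqref{eq:euler}, $\cR_v(1+s)\ll\log^3x$ for $|\Im(s)|\leq\log^2x$. On the rest of the line we use $|\cR_v(1+s)|\leq x$ and the exponential decay of $\Gamma$. As $(\log x)^J=e^{(1+o(1))w}$, the integral is $O(e^{-6w})$. For $\xi=\YY$, the same bound holds in mean, by \eqref{eq:khin}. The terms with $m>Y^2$ contribute even less. By \eqref{eq:small}, we may therefore replace $\cR_v^j$ by the sum over $m\leq Y^2$ on both sides, with an error $O(\Lambda^*e^{-5w})$.

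Having done so, we restore the $n$ for which $f(n)$ is irregular. By Lemma \ref{le:regular}, this costs $O(\Lambda^*T^{-1/2})$.

Any function $F$ on $\{0,\pm1\}$ is a quadratic polynomial, the moduli of whose coefficients add up to at most $4\max|F|$. Hence $e^{z\cS}$ is a linear combination of the $\xi(m')$ with $m'\mid\prod_{p\leq w}p^2$, and the moduli of its coefficients add up to $O(8^{\pi(w)}\Lambda^*)$. We apply Proposition \ref{pr:char} to each $mm'$. Its prime factors are at most $x^\eta\leq T^{1/20}$, and $mm'\leq e^{23w/\eta}$, so that $\omega(mm')\ll J$. If $w=w_1$ we may take $K=1$. If $w=w_2$ we may take $K=0.023\log_3x$, which gives $\kappa\geq(\log_2x)^{-1/2}$. The total error is
\[\ll\Lambda^*T^{-\kappa}\exp(O(J\log_3x))\ll\Lambda^*T^{-\kappa/2},\]
because $J\log_3x\ll\log x(\log_3x)^2/\log_2x$.
\end{proof}

For both values of $w$, any quantity of size $\exp(O(J\log_3x))$ is at most $\Omega^{-1/2}$. Since $\cS$ and $\cR_v$ are independent in the model, Lemma \ref{le:mixed}, \eqref{eq:khin} and \eqref{eq:small} show that for $U\geq1/\log w$,
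\begin{equation}\label{eq:markov}
\Av\bigl(e^{\sigma\cS}(\cR_v/U)^J\bigr)\ll\Lambda^*\left(\Bigl(\frac{C_1}{U\log w}\Bigr)^J\Bigl(\frac wv\Bigr)^{J/2}+e^{-J}\Omega^{1/2}\right).
\end{equation}

\begin{lemm}\label{le:trunc}
Let $1\leq Z\leq w/(100C_1)$ and $V:=J/Z$. For $|z|\leq Z$,
\[\Av\bigl(\mathbf 1_{|\cR|\leq V}\,e^{z(\cS+\cR)}\bigr)=\frac{|I|}T\EE(e^{z(\cS+\cR)})+O\left(\Lambda^*\Bigl(\Bigl(\frac{3C_1Z}w\Bigr)^J+\Omega^{1/3}\Bigr)\right).\]
If $w=w_1$ and $Z\leq c\log x$ with $c$ small enough, the same holds without the indicator function.
\end{lemm}
\begin{proof}
Note that $V\geq50C_1/\log w$. Let $E_J(y):=\sum_{j<J}y^j/j!$. We have $|\cR/V|^j\leq(\cR/V)^J$ when $|\cR|\leq V$ and $j\geq J$, and also when $|\cR|>V$ and $j<J$. Therefore
\[\bigl|\mathbf 1_{|\cR|\leq V}\,e^{z\cR}-E_J(z\cR)\bigr|\leq e^{|z|V}(\cR/V)^J\leq e^J(\cR/V)^J.\]
By \eqref{eq:markov} with $v=w$ and $U=V$, we may replace the left-hand side of the lemma by $\Av(e^{z\cS}E_J(z\cR))$. Next,
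\[\sum_{j<J}\frac{Z^j}{j!}\leq(\log w)^Je^{w/\log w}\leq\Omega^{-1/2},\]
so Lemma \ref{le:mixed} turns this into $\frac{|I|}T\EE(e^{z\cS}E_J(z\cR))$. Finally, by independence and \eqref{eq:khin},
\[\EE\bigl(\bigl|e^{z\cS}(e^{z\cR}-E_J(z\cR))\bigr|\bigr)\ll\Lambda^*\sum_{j\geq J}\Bigl(\frac{eC_1Z}{\sqrt{jw\log w}}\Bigr)^j\ll\Lambda^*\Bigl(\frac{3C_1Z}w\Bigr)^J.\]
This proves the first assertion.

For the second, we must bound the contribution of $|\cR|>V$. Formula \eqref{eq:euler}, with $v=P_0$ and with $v=x^\eta$, shows that $\cR=O(1)$ for regular discriminants. Let $V\leq U\ll1$, and move the cut-off to $v:=w^{1+U/4}$. By Mertens' theorem,
\[|\cR-\cR_v|\leq U/4+O(1/\log w)\leq U/2.\]
So $|\cR|>U$ implies $|\cR_v|>U/2$. As $(w/v)^{J/2}\leq e^{-Uw/9}$, the bound \eqref{eq:markov} gives
\[\Av\bigl(\mathbf 1_{U<|\cR|\leq2U}\,e^{\sigma(\cS+\cR)}\bigr)\ll\Lambda^*e^{2ZU}\bigl(e^{-Uw/9}+\Omega^{1/2}\bigr).\]
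We sum this over the values $U=2^iV\ll1$. Since $2Z\leq w/50$, the first terms contribute $\ll\Lambda^*e^{-Vw/11}\leq\Lambda^*(11Z/w)^J$. The second terms contribute $\ll\Lambda^*e^{O(Z)}\Omega^{1/2}\log x$, which is $\ll\Lambda^*\Omega^{1/3}$ if $c$ is small.
\end{proof}

We call $d\in\D_\alpha^*(x)$ \emph{typical} if it is regular and $\xi=\chi_d$ satisfies $|\cR|\leq V$, for the choice $w=w_2$ and $Z=w_2/(100C_1)$.

\begin{prop}\label{pr:L}
For some $c>0$ we have
\begin{align}
\sum_{\substack{n\in I\\f(n)\text{ regular}}}L(1,\chi_{f(n)})^z&=|I|\,\EE(L(1,\YY)^z)+O(T\Lambda^*\Delta(x,z))&&(|z|\leq c\log x),\label{eq:La}\\
\sum_{\substack{n\in I\\f(n)\text{ typical}}}L(1,\chi_{f(n)})^z&=|I|\,\EE(L(1,\YY)^z)+O(T\Lambda^*\Delta_0(x))&&(|z|\leq c\log x\log_3x).\label{eq:Lb}
\end{align}
\end{prop}
\begin{proof}
Apply Lemma \ref{le:trunc} with $w=w_1$ and $Z=1+|z|$, and then with $w=w_2$ and $Z=w_2/(100C_1)$. This gives the two formulas with $e^{z(\cS+\cR)}$ in place of the powers of $L$. For regular $d$, \eqref{eq:euler} gives $L(1,\chi_d)^z=e^{z(\cS+\cR)}(1+O(x^{-\eta^2/2}))$. In the model, the primes above $x^\eta$ contribute a factor $\prod_{p>x^\eta}(1+O(w^2/p^2))=1+O(x^{-\eta/2})$. The resulting errors are $O(T\Lambda^*x^{-\eta^2/2})$, by \eqref{eq:small} and the case $z=\sigma$ of the formulas just obtained.
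\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:main}
\begin{proof}[Proof of Theorem \ref{th:main}]
We use Lemma \ref{le:param}, fixing $u$ and the class $a$ of $t$ modulo $4u^2$. The variable $n$ then runs over at most $T$ consecutive integers, determined by the conditions $t\geq3$, $f(n)\in\J$ and $u\leq X_\alpha(f(n))$. On this range, the function $W(f(n),u)^z$ has modulus at most $W_\sigma$ and total variation $O(|z|W_\sigma)$.

We apply partial summation to \eqref{eq:La}. In the main term we substitute $y=f(n)$, so that $dn=dy/(8\sqrt{u^2y+4})$. Summing $\EE(L(1,\YY)^z)$ over $a$ gives $\rho(u)\EE(L(1,\XX_u)^z)$. The errors add up to
\[\ll(1+|z|)W_\sigma\Lambda^*\Delta(x,z)\sum_{u\leq x^\alpha}\rho(u)\frac{\sqrt x}u\ll M_\alpha(x,\sigma)\Delta(x,z)(\log x)^{O(1)},\]
by Lemma \ref{le:size}. The power of $\log x$ is absorbed by decreasing $c$. Treating \eqref{eq:Lb} in the same way, we obtain
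\begin{align}
\sum_{\substack{d\in\D_\alpha\cap\J\\d\text{ regular}}}h(d)^z&=\int_\J m_\alpha(y,z)\,dy+O(M_\alpha(x,\sigma)\Delta(x,z))&&(|z|\leq c\log x),\label{eq:ha}\\
\sum_{\substack{d\in\D_\alpha\cap\J\\d\text{ typical}}}h(d)^z&=\int_\J m_\alpha(y,z)\,dy+O(M_\alpha(x,\sigma)\Delta_0(x))&&(|z|\leq c\log x\log_3x).\label{eq:hb}
\end{align}

Suppose now that $|\sigma|\leq c\log x<|z|\leq c\log x\log_3x$. Subtracting \eqref{eq:hb} from \eqref{eq:ha} at the real point $\sigma$, we see that the regular but atypical $d$ contribute $O(M_\alpha(x,\sigma)\Delta(x,z))$ to $\sum|h(d)^z|$. Adding them to \eqref{eq:hb}, we find that \eqref{eq:ha} holds for these $z$ too.

It remains to deal with the irregular $d$. If the half-plane $\Re(s)>7/8$ is free of zeros, there are none. In any case there are $O(x^{13\eta})$ of them. Suppose that $-1\leq\sigma\leq c\log x/\log_2x$. Siegel's theorem and the bound $L(1,\chi_d)\ll\log d$ give $h(d)^\sigma\ll W_\sigma x^{1/4}$, while $\Lambda(\sigma)\gg1$ by \eqref{eq:Lp}. By Lemma \ref{le:size}, the irregular $d$ then contribute $O(M_\alpha(x,\sigma)x^{-1/10})$.
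\end{proof}

\begin{proof}[Proof of Corollary \ref{co:global}]
(i) We cover $(\sqrt x,x]$ by dyadic intervals and apply Theorem \ref{th:main} to each, decreasing $c$. Consider the range below $\sqrt x$, in the sum and in the integral. If $\sigma\geq0$, it contributes $\ll x^{1/4+o(1)}W_\sigma\Lambda(\sigma)$, by the bound $h(d)\ll\sqrt d$ and Lemma \ref{le:compare}. If $-1+\epsilon\leq\sigma<0$, it contributes $\ll x^{(1+\sigma)/4+o(1)}$, by Siegel's theorem. Both bounds are acceptable by Lemma \ref{le:size}.

(ii) Let $E(x)$ be the difference between the sum and the integral. Theorem \ref{th:main} gives $E(x)-E(x')\ll x^{(\sigma+1)/2-\delta}$ for $x/2\leq x'\leq x$, and we may assume that $\delta\neq(\sigma+1)/2$. Summing a geometric series proves the first formula.

Put $b(u):=\frac14\rho(u)\EE(L(1,\XX_u)^z)$. The series $\sum_u b(u)u^{-s}$ is an Euler product. Its factor at an odd prime is $E_p+2E_p'/(p^s-1)$, with $E_p,E_p'=1+O(p^{-2})$. So it is $\zeta(s)^2$ times a Dirichlet series that converges absolutely for $\Re(s)>1/2$. Dirichlet's estimate in the divisor problem then gives, for $\ell\geq0$,
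\[\sum_{\log u\leq\ell}\frac{b(u)}u=a_{-2}\frac{\ell^2}2+a_{-1}\ell+a_0+R(\ell),\qquad R(\ell)\ll e^{-\ell/3}.\]
Taking Laplace transforms shows that $a_j=\int_0^\infty R(\ell)\frac{(-\ell)^{j-1}}{(j-1)!}d\ell$ for $j\geq1$. Let $g(\ell):=(\frac12\log y+\ell)^{-z}$. Up to an error bounded by a negative power of $y$, partial summation shows that $2y^{(1-z)/2}m_\alpha(y,z)$ equals
\[\int_0^{\alpha\log y}g(\ell)(a_{-2}\ell+a_{-1})\,d\ell+a_0g(0)-\int_0^\infty g'(\ell)R(\ell)\,d\ell.\]
The expansion follows on applying Taylor's formula to $g'$ at $0$.
\end{proof}

\section{Large class numbers outside Hooley's family}
This section is devoted to the following result.

\begin{prop}\label{pr:outside}
There is $\delta>0$ such that the number of $d\in\D(x)\setminus\D^*_\alpha(x)$ with $h(d)\geq(1-\delta)H(x)$ is $O(x^{1/2-\delta})$.
\end{prop}

For such a discriminant, $L(1,\chi_d)$ has to be abnormally large. Accordingly, we call $t\in\ZZ$ \emph{biased} if there is a power of two $P$, with $(\log x)^{1+\alpha/2}\leq P\leq P_0$, such that
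\[\sum_{P<p\leq2P}\frac1p\leg{t^2-4}p\geq\frac1{(\log_2x)^2}.\]
We first show that few solutions of Pell's equation with $u$ up to slightly more than $\sqrt x$ have a biased $t$.

\begin{lemm}\label{le:sieve}
Fix $0<\kappa<1$. Consider integers $t_i$ with weights $\lambda_i\geq0$. For each $i$, let $\psi_i$ be completely multiplicative with values in $\{0,\pm1\}$, and suppose that $\psi_i(p)=\leg{t_i^2-4}p$ for all but $O(\log x)$ primes. If
\[\sum_i\lambda_i\psi_i(m)\ll F/m_0\qquad\text{for all odd }m\leq x^\kappa,\]
then the total weight of the biased $t_i$ is $O(Fx^{-\alpha\kappa/6})$.
\end{lemm}
\begin{proof}
Fix $P$, and let $k:=\lfloor\kappa\log x/(2\log2P)\rfloor$, so that $P^k=x^{\kappa/2+o(1)}$. The exceptional primes change the sum over $p$ by $O(P^{-1}\log x)$, which is negligible. Let $\xi_p=\pm1$ be independent with mean $1/p$. Expanding the power and using Khintchine's inequality, we get
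\[\sum_i\lambda_i\Bigl(\sum_{P<p\leq2P}\frac{\psi_i(p)}p\Bigr)^{2k}\ll F\,\EE\Bigl(\Bigl(\sum_{P<p\leq2P}\frac{\xi_p}p\Bigr)^{2k}\Bigr)\leq F\Bigl(\frac{O(k)}P\Bigr)^k.\]
Since $k/P\leq P^{-\alpha/(2+\alpha)}\leq P^{-2\alpha/5}$, Markov's inequality bounds the weight by $Fx^{-\alpha\kappa/5+o(1)}$. There are $O(\log_2x)$ values of $P$.
\end{proof}

For $R\geq2$, we define two subsets of $\mathrm{SL}_2(\ZZ)$, each with $O(R)$ elements:
\[\G_1:=\left\{g=\begin{pmatrix}g_1&g_2\\g_3&g_4\end{pmatrix}:0\leq g_i\leq\sqrt R\right\},\qquad\G_2:=\left\{\begin{pmatrix}1&0\\j&1\end{pmatrix}:0\leq j\leq R\right\}.\]
Let $Q_g=(q_1,q_2,q_3)$ be the vector of coefficients of the form $(g_1X+g_2Y)(g_3X+g_4Y)$. Then $q_2^2-4q_1q_3=1$. We write $e(y):=e^{2\pi iy}$.

\begin{lemm}\label{le:six}
Let $\G$ be $\G_1$ or $\G_2$, and let $S(\xi):=\sum_{g\in\G}b_g\,e(Q_g\cdot\xi)$ with $|b_g|\leq1$. If the first coordinates of the points $\xi^{(i)}\in\mathbb R^3$ are $1/R$-separated modulo $1$, then
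\[\sum_i|S(\xi^{(i)})|^6\ll_\epsilon R^{6+\epsilon}.\]
\end{lemm}
\begin{proof}
For $\G_2$ we have $Q_g=(j,1,0)$. The large sieve gives $\sum_i|S(\xi^{(i)})|^2\ll R^2$, which suffices.

For $\G_1$, the three-dimensional large sieve applied to $S^3$ bounds the sum by $O(R^3\|S\|_6^6)$, the norm being taken on $\mathbb R^3/\ZZ^3$. We must show that $\|S\|_6\ll R^{1/2+\epsilon}$. Put $\zeta_1:=g_1+ig_2$ and $\zeta_2:=g_3+ig_4$. We may restrict to dyadic ranges $|\zeta_1|\asymp R_1$ and $|\zeta_2|\asymp R_2$, say with $R_1\leq R_2$. Put $R':=R_1R_2$, which we may assume to be large. We have
\[\zeta_1\zeta_2=q_1-q_3+iq_2,\qquad|\zeta_1\zeta_2|^2=(q_1+q_3)^2+1.\]
So, in the coordinates $(q_1-q_3+iq_2,\,q_1+q_3)$, the points $Q_g/R'$ lie within $O(R'^{-2})$ of the cone $\{(\zeta,|\zeta|):\zeta\in\mathbb C,\ |\zeta|\asymp1\}$.

We now use \cite[Theorem 1.2]{BD}. It states that if $\widehat F$ is supported in the $\delta$-neighbourhood of this cone, then $\|F\|_6\ll\delta^{-\epsilon}(\sum_\vartheta\|F_\vartheta\|_6^2)^{1/2}$ in $L^6(\mathbb R^3)$, where the $F_\vartheta$ are the Fourier restrictions of $F$ to sectors of angle $\delta^{1/2}$. We apply it, after rescaling, to $S(\xi)\varphi(\xi/R')$, where $\widehat\varphi$ is a fixed smooth bump function. By periodicity, we obtain
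\[\|S\|_6\ll R^\epsilon\Bigl(\sum_\vartheta n_\vartheta^2\Bigr)^{1/2}.\]
Here $\vartheta$ runs over a partition of the circle into arcs of length $\asymp1/R'$, and $n_\vartheta$ counts the $g$ with $\arg(\zeta_1\zeta_2)\in\vartheta$.

As $\det g=1$, the arguments of $\zeta_1$ and $\zeta_2$ differ by $O(1/R')$. So $\vartheta$ determines $\arg\zeta_1$ up to $O(1/R')$. Distinct primitive vectors of length $\asymp R_1$ make an angle $\gg R_1^{-2}\geq1/R'$, so there are $O(1)$ choices for $\zeta_1$. Each $\zeta_1$ leaves $O(R_2/R_1)$ choices for $\zeta_2$. Hence $n_\vartheta\ll R_2/R_1$ and $\sum n_\vartheta\ll R_1R_2$. Thus $\sum n_\vartheta^2\ll R_2^2\ll R$, as required.
\end{proof}

For coprime $u_1,u_2\geq1$, we consider the congruences
\begin{equation}\label{eq:cong}
t\equiv2\pmod{u_1^2},\qquad t\equiv-2\pmod{u_2^2}.
\end{equation}

\begin{lemm}\label{le:bilinear}
Fix $0<\kappa<1$. Let $x^\kappa\leq V\leq x$, $x^\kappa\leq R\leq V^2$ and $N\geq1$, and let $\G$ be $\G_1$ or $\G_2$. For $g\in\G$ and coprime $1\leq r,s\leq V$, put $u_1:=g_1r+g_2s$ and $u_2:=g_3r+g_4s$. The number of $(g,r,s,t)$ such that $t$ is biased, satisfies \eqref{eq:cong}, and has $|t|\leq N(u_1u_2)^2$ is
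\[\ll NRV^2x^{-\alpha\kappa/600}.\]
\end{lemm}
\begin{proof}
The pairs with $\min(r,s)\leq V^{9/10}$ contribute $O(NRV^{19/10})$, and we discard them. Put $u:=u_1u_2=q_1r^2+q_2rs+q_3s^2$.

\emph{Linearisation.} For each $(r,s)$, fix integers $r',s'$ with $rs'-sr'=1$. Put $u_1':=g_1r'+g_2s'$, $u_2':=g_3r'+g_4s'$ and
\[\nu:=u_1u_2'+u_2u_1'=2u_1u_2'-1=2u_2u_1'+1,\qquad t_0:=\nu^3-3\nu.\]
Since $t_0\mp2=(\nu\pm1)^2(\nu\mp2)$, the solutions of \eqref{eq:cong} are the integers $t_0+u^2n$. With $E:=q_2r+2q_3s$, we have $r\nu=2r'u+E$ and $E^2-r^2=4q_3u$. Expanding the cube gives
\[\frac{t_0}{u^2}=\frac{8r'^3u+12r'^2E+24r'q_3}{r^3}+\frac{E^3-3r^2E}{r^3u^2}.\]
The first term is linear in $Q_g$. As $r\leq E\leq2u/s$, the second is $\ll u/(rs)^3\ll RV^{2-27/5}\leq1/V$. Hence
\begin{equation}\label{eq:linear}
t_0/u^2=Q_g\cdot\xi(r,s)+O(1/V),
\end{equation}
where $\xi(r,s)\in\mathbb R^3$ is independent of $g$ and has first coordinate $8r'^3/r$.

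\emph{Poisson summation.} Let $\Phi\geq\mathbf 1_{[-1,1]}$ be a Schwartz function with $\widehat\Phi$ supported in $[-1,1]$. We give $(g,r,s,t)$ the weight $\Phi(t/(Nu^2))$. Let $m\leq x^{\kappa/100}$ be odd. Then
\[\sum_{t\equiv t_0\ (u^2)}\Phi\Bigl(\frac t{Nu^2}\Bigr)\leg{t^2-4}m=N\sum_{|\ell|\leq m}G(\ell)\,\widehat\Phi\Bigl(\frac{\ell N}m\Bigr)e\Bigl(\frac{\ell t_0}{mu^2}\Bigr),\]
where
\[G(\ell):=\frac1m\sum_{n\bmod m}\leg{(t_0+u^2n)^2-4}me\Bigl(\frac{\ell n}m\Bigr).\]
We have $G(0)=0$ if $(m,u)>1$, and $|G(0)|\leq1/m_0$ otherwise. By Lemma \ref{le:sieve}, it suffices to show that the terms with $\ell\neq0$, summed over $g,r,s$, give $O(NRV^2/m)$.

The number $G(\ell)$ depends only on $\ell$, on $g$, and on $(r,s,r',s')$ modulo $m$. We fix $\ell$ and this residue class, in $O(m^5)$ ways, and use \eqref{eq:linear}. The terms in question are then
\begin{equation}\label{eq:nonzero}
\ll NRVm+Nm^5\max_{\ell,S}\sum_{r,s}\bigl|S(\ell\xi(r,s)/m)\bigr|,
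\end{equation}
where $0<|\ell|\leq m$ and $S$ is as in Lemma \ref{le:six}.

\emph{Spacing.} We count the $(r,s)$ for which $8\ell r'^3/(mr)$ lies in a given arc of length $O(1/R)$ modulo $1$. Then $8\ell r'^3/r$ lies in an arc of length $O(m/R)$. For fixed $r$, this leaves $O(1+mr/R)$ values for $8\ell r'^3$ modulo $r$. Each of them comes from $O(|\ell|r^\epsilon)$ reduced classes $r'$ modulo $r$. As $sr'\equiv-1\pmod r$, each such class comes from $O(V/r)$ values of $s$. The count is therefore
\[\ll\sum_{r\leq V}mr^\epsilon\frac Vr\Bigl(1+\frac{mr}R\Bigr)\ll m^2V^2x^{-\kappa+\epsilon}.\]
We cut the circle into arcs of length $\asymp1/R$, and choose in each arc the pair $(r,s)$ with the largest $|S|$. The chosen points split into $O(1)$ sets to which Lemma \ref{le:six} applies. Hence
\[\sum_{r,s}|S(\ell\xi(r,s)/m)|^6\ll m^2V^2R^6x^{-\kappa+\epsilon}.\]
By H\"older's inequality, \eqref{eq:nonzero} is $\ll NRV^2m^6x^{-\kappa/6+\epsilon}\ll NRV^2/m$.
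\end{proof}

\begin{lemm}\label{le:biased}
There is $\delta_1>0$ such that the number of pairs $(t,u)$ with $u\leq x^{1/2+\delta_1}$, $u^2\mid t^2-4$, $3\leq t\leq2u\sqrt x$ and $t$ biased is $O(x^{1/2-\delta_1})$.
\end{lemm}
\begin{proof}
Put $\beta:=10^{-5}\alpha$ and $\delta_1:=\alpha\beta/2000$. We factor $u$ as in \cite{Ho,Fo}. Since $(t-2,t+2)\mid4$, there are coprime $u_1,u_2$ satisfying \eqref{eq:cong} with $u_1u_2\in\{u,u/2\}$. We restrict to dyadic ranges $U_i\leq u_i<2U_i$. Changing $t$ into $-t$ if necessary, we assume that $U_1\leq U_2$. With $U:=U_1U_2\leq x^{1/2+\delta_1}$, we have $3\leq|t|\leq16U\sqrt x$. It suffices to show that there are $O(x^{1/2-2\delta_1})$ triples $(t,u_1,u_2)$ with $t$ biased. In each case below, we assume that the earlier cases do not apply.

\emph{Case 1: $U\leq x^{1/2-\beta}$.} Fix $u_1$ and $u_2$. Then $t$ lies in a progression with $F\asymp\sqrt x/U\geq x^\beta$ terms. By periodicity, the sum of $\leg{t^2-4}m$ over it is $\ll F/m_0+m$. Lemma \ref{le:sieve} applies with $\kappa=\beta/2$, and the total is $O(x^{1/2-\alpha\beta/12})$.

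\emph{Case 2: $U_2\geq U_1^2x^\beta$.} Write $t=bu_2^2-2$, where $0<|b|\ll\sqrt xU_1/U_2$, and fix $u_1$ and $b$. The congruence $bu_2^2\equiv4\pmod{u_1^2}$ confines $u_2$ to $O(x^\epsilon)$ progressions, each with $F\asymp U_2/U_1^2\geq x^\beta$ terms. We take $\psi(m)=\leg{b(bu_2^2-4)}m$, which agrees with $\leg{t^2-4}m$ at the odd primes not dividing $u_2$. Along a progression, the mean of $\psi(p)$ is $-1/p$ if $p\nmid2bu_1$, and $\psi(p)=0$ for odd $p\mid bu_1$. So Lemma \ref{le:sieve} applies as in Case 1, and the total is $O(x^{1/2+\epsilon-\alpha\beta/12})$.

\emph{Case 3: $U_2\geq U_1x^\beta$.} Here $U_1^3>x^{1/2-2\beta}$. Write $u_1=r$ and $u_2=jr+s$ with $1\leq s\leq r$. We apply Lemma \ref{le:bilinear} with $\G=\G_2$, $\kappa=\beta$ and
\[V=2U_1,\qquad R=2U_2/U_1\leq Vx^\beta\leq V^2,\qquad N=\max(1,16\sqrt x/U).\]
The total is $O(x^{1/2+\delta_1-\alpha\beta/600})$.

\emph{Case 4: the remaining ranges.} Now $u_1,u_2\leq B:=2x^{1/4+\beta}$ and $u_2>x^{1/5}$. Also $|t|\leq N(u_1u_2)^2$ with $N:=16x^\beta$. Let $R:=x^{1/6}$, and order the primitive vectors of $[0,\sqrt R]^2$ by slope. The vector $(u_1,u_2)$ lies strictly between two consecutive ones, $\mathbf g$ and $\mathbf g'$. As with Farey fractions, these are the columns of a matrix of $\G_1$, the longer of them has sup norm at least $\sqrt R/2$, and
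\[(u_1,u_2)=r\mathbf g+s\mathbf g',\qquad(r,s)=1,\quad1\leq r\leq B/|\mathbf g|,\quad1\leq s\leq B/|\mathbf g'|.\]
The triples for which the shorter vector has norm at most $\sqrt Rx^{-4\beta}$ number
\[\ll N\sum_{0<|\mathbf g|\leq\sqrt Rx^{-4\beta}}\frac{B^2}{|\mathbf g|\sqrt R}\ll NB^2x^{-4\beta}\ll x^{1/2-\beta}.\]
For the others, $r,s\leq V:=Bx^{4\beta}/\sqrt R$. Lemma \ref{le:bilinear}, with $\G=\G_1$ and $\kappa=1/6$, bounds their number by $O(x^{1/2+11\beta-\alpha/3600})=O(x^{1/2-\beta})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:outside}]
Let $\delta$ be small in terms of $\alpha$ and $\delta_1$. Let $d=d_0\ell^2$ be one of the discriminants to be counted, with $d_0$ fundamental, and write $\varepsilon_d=(t+u\sqrt d)/2$. Since $L(1,\chi_d)\ll\log d$, the class number formula gives $d\geq x/\log^2x$ and $\log\varepsilon_d\leq\log^2x$.

Given $d_0$, there are thus $O(\log^2x)$ possibilities for $t$. For each of them, $\ell\leq\sqrt x$ divides $t^2-4$, which has $O(\log^2x)$ prime factors. The number of such $\ell$ is at most
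\[x^{1/3}\prod_{p\mid t^2-4}(1-p^{-2/3})^{-1}\leq x^{1/3}\exp\bigl(O((\log x)^{2/3})\bigr).\]
By Lemma \ref{le:regular}, we may therefore assume that $d$ is regular and that $d_0>x^{1/10}$, at the cost of $O(x^{9/20})$ discriminants.

Suppose that $L(1,\chi_d)\geq\lambda'e^\gamma\log_2x$ for some fixed $\lambda'>\lambda$, where $1<\lambda<3$. By \eqref{eq:euler} with $v=P_0$ and by Mertens' theorem, $\sum_{(\log x)^\lambda<p\leq P_0}\chi_d(p)/p$ exceeds a positive constant. So there is a power of two $P\in[(\log x)^\lambda,P_0]$ with
\begin{equation}\label{eq:block}
\sum_{P<p\leq2P}\frac{\chi_d(p)}p\geq\frac2{(\log_2x)^2}.
\end{equation}
Altering $O(\log x)$ of the terms changes this sum by $o((\log_2x)^{-2})$.

Assume first that $u\leq x^{1/2+\delta_1}$. As $d\notin\D_\alpha^*(x)$, we have $d\leq x/2$ or $\varepsilon_d>d^{1/2+\alpha}$. Hence
\[L(1,\chi_d)\geq(1-2\delta)\min(\sqrt2,1+2\alpha)\,e^\gamma\log_2x,\]
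and \eqref{eq:block} holds with $\lambda=1+\alpha/2$. Since $\chi_d(p)=\leg{t^2-4}p$ for $p\nmid u$, the integer $t$ is biased. By Lemma \ref{le:biased}, there are $O(x^{1/2-\delta_1})$ such $d$.

Assume now that $u>x^{1/2+\delta_1}$. Then $L(1,\chi_d)\geq(1-2\delta)(2+2\delta_1)e^\gamma\log_2x$, and \eqref{eq:block} holds with $\lambda=2+\delta_1$. The corresponding sum for $\chi_{d_0}$ is at least $(\log_2x)^{-2}$. As in \cite{La1}, we use Heath-Brown's inequality \cite[Corollary 2]{HB}:
\[\sum_{\substack{d_0\leq2D\\\text{fundamental}}}\Bigl|\sum_{n\leq D}b_n\chi_{d_0}(n)\Bigr|^2\ll D^{1+\epsilon}\sum_{n_1n_2=\square}|b_{n_1}b_{n_2}|.\]
Let $x^{1/10}\leq D\leq x$ and $k:=\lfloor\log D/\log2P\rfloor$, and apply this to the $k$-th power of the sum over $p$. The sum on the right is at most $(k/P)^k$, and $k/P\leq P^{1/\lambda-1}$. So the number of possible $d_0\in(D,2D]$ is
\[\ll D^{1+\epsilon}\bigl(k(\log_2x)^4/P\bigr)^k\ll D^{1/\lambda+2\epsilon}.\]
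Each of them gives at most $\sqrt{x/D}$ values of $\ell$. As $\lambda>2$ and $D\geq x^{1/10}$, summing over $P$ and over dyadic $D$ gives $O(x^{1/2-\delta})$.
\end{proof}

\section{Moments and distribution of class numbers over $\D(x)$}
\begin{proof}[Proof of Theorem \ref{th:large}]
Let $\E$ consist of the atypical elements of $\D_\alpha^*(x)$ and of the discriminants counted in Proposition \ref{pr:outside}. Then \eqref{eq:large} is a case of \eqref{eq:hb}. Comparing \eqref{eq:main} with \eqref{eq:hb} at $z=0$, and decreasing $c$, we get $|\E|\ll\sqrt x\Delta_0(x)$.

The sums in \eqref{eq:large} and \eqref{eq:all} differ by at most $x((1-\delta)H(x))^\sigma$. For $\sigma\geq\log x$, \eqref{eq:Mr} gives $M_\alpha(x,\sigma)=\sqrt x((1+o(1))H(x))^\sigma$. So the difference is at most $\sqrt xe^{-\delta\sigma/2}M_\alpha(x,\sigma)$. This proves \eqref{eq:all} with $C=2/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dist}]
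Take $\alpha=1/4$, and let $\delta<1/3$ be as in Proposition \ref{pr:outside}. Put $\tau_d:=h(d)\log x/(2e^\gamma\sqrt x)$, and let $\mathcal N(\tau)$ be the number of typical $d$ with $\tau_d\geq\tau$. Since $\tau\geq(1-\delta)\log_2x$, the quantity to be estimated is $\mathcal N(\tau)+O(|\E|)$. If $C$ is large, then $|\E|\ll\sqrt x\exp(-2e^\tau/\tau)$, which is negligible.

Let $\Sigma(r):=x^{-1/2}\sum_{d\text{ typical}}\tau_d^r$. For $r=e^{\tau+y-C_0}$ with $0\leq y\leq1$, \eqref{eq:large} and \eqref{eq:Mr} give
\begin{equation}\label{eq:Sigma}
\Sigma(r)=\tau^r\exp\bigl((y-1)r/\tau+O(r/\tau^2)\bigr).
\end{equation}
The upper bound follows from $\mathcal N(\tau)\leq\sqrt x\,\tau^{-r}\Sigma(r)$, with $y=0$.

For the lower bound, let $y:=A/\sqrt\tau$ with $A$ a large constant, and let $r_i:=e^{\tau+iy-C_0}$ for $i=0,1,2$. The terms of $\Sigma(r_1)$ with $\tau_d<\tau$ contribute at most $\tau^{r_1-r_0}\Sigma(r_0)$. Those with $\tau_d>\tau+2y$ contribute at most $(\tau+2y)^{r_1-r_2}\Sigma(r_2)$. By \eqref{eq:Sigma}, these two bounds are
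\[\Sigma(r_1)\exp\bigl(-(e^{\mp y}-1\pm y)\,r_1/\tau+O(r_1/\tau^2)\bigr).\]
Both are at most $\Sigma(r_1)/4$ if $A$ is large enough. Therefore
\[\mathcal N(\tau)\geq\tfrac12\sqrt x\,(\tau+2y)^{-r_1}\Sigma(r_1)=\sqrt x\exp\bigl(-(1+O(y))e^{\tau-C_0}/\tau\bigr).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:limit}]
(i) Let $r:=\frac12\log x\log_2x$. As $\sum_{\mathcal B}h(d)^{2r}\leq(\sum_{\mathcal B}h(d)^r)^2$, such a set would force $M_\alpha(x,2r)\leq8M_\alpha(x,r)^2$. But \eqref{eq:Mr} gives
\[\frac{M_\alpha(x,2r)}{M_\alpha(x,r)^2}=x^{-1/2}\exp\Bigl((2\log2+o(1))\frac r{\log r}\Bigr)=x^{\log2-1/2+o(1)},\]
which tends to infinity.

(ii) With $r=K\log x$, \eqref{eq:main} and \eqref{eq:Mr} give $h(d)^r\ll M_\alpha(x,r)=\sqrt x((1+o(1))H(x))^r$. It remains to take $r$-th roots.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BI} E. Bombieri and H. Iwaniec. On the order of $\zeta(1/2+it)$. \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1986).
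\bibitem{Bo1} J. Bourgain. A remark on solutions of the Pell equation. \emph{Int. Math. Res. Not.} (2015).
\bibitem{Bo2} J. Bourgain. Decoupling, exponential sums and the Riemann zeta function. \emph{J. Amer. Math. Soc.} 30 (2017).
\bibitem{BD} J. Bourgain and C. Demeter. The proof of the $l^2$ decoupling conjecture. \emph{Ann. of Math.} 182 (2015).
\bibitem{Da} A. Dahl. \emph{On moments of class numbers of real quadratic fields}. Thesis, University of Toronto, 2010.
\bibitem{DL} A. Dahl and Y. Lamzouri. The distribution of class numbers in a special family of real quadratic fields. \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{Di} Y. Diao. On the average of class numbers of indefinite binary quadratic forms. arXiv:2610.28001.
\bibitem{Do} J. Dousselin. Complex moments of class numbers with fundamental unit restrictions. arXiv:2408.01401.
\bibitem{Fo} \'E. Fouvry. On the size of the fundamental solution of the Pell equation. \emph{J. Reine Angew. Math.} 717 (2016).
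\bibitem{GR} S. W. Graham and C. J. Ringrose. Lower bounds for least quadratic nonresidues. In \emph{Analytic number theory}, Progr. Math. 85, Birkh\"auser, 1990.
\bibitem{GS} A. Granville and K. Soundararajan. The distribution of values of $L(1,\chi_d)$. \emph{Geom. Funct. Anal.} 13 (2003).
\bibitem{Ha} A. J. Harper. Sharp conditional bounds for moments of the Riemann zeta function. arXiv:1305.4618.
\bibitem{HB} D. R. Heath-Brown. A mean value estimate for real character sums. \emph{Acta Arith.} 72 (1995).
\bibitem{Ho} C. Hooley. On the Pellian equation and the class number of indefinite binary quadratic forms. \emph{J. Reine Angew. Math.} 353 (1984).
\bibitem{La1} Y. Lamzouri. Extreme values of class numbers of real quadratic fields. \emph{Int. Math. Res. Not.} (2015).
\bibitem{La2} Y. Lamzouri. Large moments and extreme values of class numbers of indefinite binary quadratic forms. \emph{Mathematika} 63 (2017).
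\bibitem{LLR} Y. Lamzouri, S. Lester and M. Radziwi\l\l. Discrepancy bounds for the distribution of the Riemann zeta-function and applications. \emph{J. Anal. Math.} 139 (2019).
\bibitem{Li} J. E. Littlewood. On the class number of the corpus $P(\sqrt{-k})$. \emph{Proc. London Math. Soc.} 27 (1928).
\bibitem{Liu} B. Liu. Improved zero-free half-planes for the quasi-Riemann hypothesis. arXiv:2610.12234.
\bibitem{OA} OpenAI. The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$. Preprint, September 2026, github.com/openai/math.
\bibitem{RS} M. Radziwi\l\l\ and K. Soundararajan. Moments and distribution of central $L$-values of quadratic twists of elliptic curves. \emph{Invent. Math.} 202 (2015).
\bibitem{Xi} P. Xi. Counting fundamental solutions to the Pell equation with prescribed size. \emph{Compos. Math.} 154 (2018).
\end{thebibliography}
\end{document}
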